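\documentclass[amsmath,amssymb,floatfix,10pt,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\begin{document}

\title{Solving Weyl-type $f(Q,T)$ gravity: Energy conditions, stability and Solar System constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the complete field equations of Weyl-type $f(Q,T)$ gravity, keeping both the Weyl vector and the Lagrange multiplier $\lambda$ dynamical. We first consider (i) the linear model $f=\alpha Q+\frac{\beta}{6\kappa^2}T$ and (ii) the coupling model $f=\frac{\gamma}{6H_0^2\kappa^2}QT$. For a constant equation of state, we obtain the general flat cosmological solution of the first and a closed-form branch of the second. For selected parameters and a fitted expansion history, both models have been reported to obey the null, weak and dominant energy conditions and to violate the strong one. We realize that history exactly and find the necessary and sufficient parameter ranges for the first three conditions to hold at all redshifts. We then treat an arbitrary $f(Q,T)$. Freedom from ghost and gradient instabilities requires $\lambda>0$ and $F_Q\equiv\kappa^2f_Q+m^2/12>0$, where $m$ is the mass of the Weyl vector. In the weak field of a static spherical star, the gradients of the two metric potentials have the ratio $(2F_Q-\lambda)/(4F_Q+\lambda)$, however nonlinear $f$ may be. Stability confines this ratio below $1/2$, whereas its measured value is unity to within $10^{-4}$. Hence no choice of $f(Q,T)$ gives a solar field of this kind that is both stable and consistent with the observed propagation of light.
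\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The distances to type Ia supernovae show that the expansion of the Universe is speeding up \cite{Riess,Perlmutter}. In General Relativity (GR), this calls for a component that violates the strong energy condition (SEC). A different possibility is to change the gravitational action. Among such proposals are $f(Q)$ gravity \cite{Q1}, built on the non-metricity scalar $Q$, and its extension $f(Q,T)$ \cite{QT1}, which also involves the trace $T$ of the energy-momentum tensor.

Xu et al.\ \cite{Weyl1} formulated a Weyl-type version of the latter theory. There the non-metricity comes from a massive vector $w_\mu$, and a Lagrange multiplier $\lambda$ sets the Weyl scalar curvature to zero. Yang et al.\ \cite{Weyl2} studied its weak-field limit and obtained a generalized Poisson equation. Particular solutions of the linear model were compared with data in \cite{Gadbail,Koussour}. Ge et al.\ \cite{Ge} derived nucleosynthesis bounds, and Rani et al.\ \cite{Rani} constructed bouncing models. In their analytical parts, these two works equate the time component of $w_\mu$ to the Hubble parameter. Bhagat et al.\ \cite{Bhagat} integrated the full background system numerically for a logarithmic and a coupling model, and concluded from cosmological data that the theory is a viable alternative to $\Lambda$CDM.

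Our starting point is the work of Alfedeel, Koussour and Myrzakulov \cite{AKM}. They fitted a one-parameter deceleration law to Hubble and Pantheon data and inserted it into the Friedmann equations of the linear and coupling models at constant $\lambda$. For selected couplings, they found graphically that the null, weak and dominant energy conditions (NEC, WEC and DEC) hold while the SEC fails. They left the direct solution of the field equations as an open problem.

In this study, we solve that problem for the linear model and for one branch of the coupling model. We replace the graphical analysis with exact criteria for solutions of all the field equations, including the Proca equation, which the solutions of \cite{AKM} do not satisfy. We then ask whether such solutions are physically admissible, and obtain an obstruction that applies to every $f(Q,T)$. Our tools for this are the Stueckelberg form of Weyl gravity, as used by Ghilencea \cite{Ghilencea}, and the perturbation theory of non-canonical scalar fields \cite{Garriga,Langlois}. Ghosts and strong coupling are known in symmetric teleparallel $f(Q)$ gravity \cite{Gomes,Beltran}, and no-ghost conditions have been studied for higher-curvature Weyl actions \cite{Tachinami}. Those results concern different actions. To our knowledge, the stability conditions of the Weyl-type theory and their conflict with light propagation have not been obtained before.

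The paper is arranged as follows. Sec.~\ref{sec2} recalls the theory, and Sec.~\ref{sec3} integrates its cosmological equations. The energy conditions are classified in Sec.~\ref{sec4}. Sec.~\ref{sec5} derives the stability and Solar System constraints for arbitrary $f$. Their consequences are discussed in Sec.~\ref{sec6}, and Sec.~\ref{sec7} concludes.

\section{Weyl-type $f(Q,T)$ gravity: An overview}
\label{sec2}

We use the signature $(-,+,+,+)$ and the Levi-Civita derivative $\nabla_\mu$, and we set $\kappa^2=1/16\pi G$. In Weyl geometry $Q=-6w_\mu w^\mu$, so the mass term $-\frac12m^2w_\mu w^\mu$ can be combined with $f$ into
\begin{equation}
F(Q,T)=\kappa^2f(Q,T)+c_0Q,\qquad c_0=\frac{m^2}{12}=\frac{M^2\kappa^2}{12}.
\end{equation}
We assume that $F$ is twice continuously differentiable at the values considered, and denote its partial derivatives by subscripts. The action of \cite{Weyl1} then reads
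\begin{equation}
S=\int d^4x\sqrt{-g}\left[F-\frac14W_{\alpha\beta}W^{\alpha\beta}+\lambda\left(R+6\nabla_\mu w^\mu-6w_\mu w^\mu\right)+\mathcal L_m\right],
\label{action}
\end{equation}
where $W_{\alpha\beta}=\nabla_\beta w_\alpha-\nabla_\alpha w_\beta$. Its field equations are the curvature constraint, the Proca equation and the metric equation \cite{Weyl1},
\begin{gather}
R+6\nabla_\mu w^\mu-6w_\mu w^\mu=0,\label{flat}\\
\nabla^\beta W_{\alpha\beta}-m_{\rm eff}^2w_\alpha=6\nabla_\alpha\lambda,\qquad m_{\rm eff}^2=12(\lambda+F_Q),\label{proca}
\end{gather}
\begin{multline}
\frac12T_{\alpha\beta}-F_T(T_{\alpha\beta}+\Theta_{\alpha\beta})+\frac12W_{\alpha\rho}W_\beta{}^\rho-\frac18g_{\alpha\beta}W_{\rho\sigma}W^{\rho\sigma}
=\lambda R_{\alpha\beta}-\nabla_\alpha\nabla_\beta\lambda\\
-6(\lambda+F_Q)w_\alpha w_\beta-6w_{(\alpha}\nabla_{\beta)}\lambda
+g_{\alpha\beta}\left[\Box\lambda+3\nabla_\rho(\lambda w^\rho)-\frac F2\right].
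\label{metric}
\end{multline}
As in \cite{Weyl1,AKM}, matter is a perfect fluid of density $\rho$ and pressure $p$, with $\mathcal L_m=p$ and $\Theta_{\alpha\beta}=pg_{\alpha\beta}-2T_{\alpha\beta}$. It is convenient to define
\begin{equation}
n=\rho+p,\qquad V=\frac{\rho-p}{2},\qquad\text{so that}\qquad T=n-4V,\qquad\rho+3p=2(n-V).
\label{nV}
\end{equation}

\section{Exact cosmological Weyl-type $f(Q,T)$ models}
\label{sec3}

Consider the flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) metric with scale factor $a=1/(1+z)$ and $H=\dot a/a$. Take $w_\alpha=(\psi(t),0,0,0)$, so that $Q=6\psi^2$. Eqs.~(\ref{flat})--(\ref{metric}) become \cite{Weyl1}
\begin{align}
\dot\psi&=\dot H+2H^2+\psi^2-3H\psi,\label{C1}\\
\dot\lambda&=-2(\lambda+F_Q)\psi,\label{C2}\\
\rho+2F_Tn&=F-12F_Q\psi^2+6\lambda(H^2-\psi^2)+6\dot\lambda(H-\psi),\label{F1}\\
-p&=F+2\lambda(3\psi^2+3H^2+2\dot H)+2(3\psi+2H)\dot\lambda+2\ddot\lambda.\label{F2}
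\end{align}

The expressions for $\rho$ and $p$ in \cite{AKM} follow from Eqs.~(\ref{F1}) and (\ref{F2}) with $\psi=H$ and $\lambda=\kappa^2$. Eq.~(\ref{C2}) then demands $m_{\rm eff}^2=0$. However, their values $\alpha=-1.07$ and $M=0.95$ give $m_{\rm eff}^2=0.0625\kappa^2$ in the linear model. In the coupling model, their expressions give $m_{\rm eff}^2\to4\kappa^2$ as $z\to\infty$. We therefore keep all four equations.

Put $u=H-\psi$ and $J=F_Q\psi$. Eq.~(\ref{C1}) is $\dot u=-u(H+u)$, or $d(au)/d\eta=-(au)^2$ in conformal time $\eta$. For every $f$, its solutions form two branches:
\begin{itemize}
\item \textbf{Special branch}: $u=0$. Here we define $\ell=a$.
\item \textbf{Generic branch}: $u=1/(a\tau)$, where $\tau=\eta-\eta_0$ and $\eta_0$ is a constant. Here we define $\ell=a/\tau$.
\end{itemize}
In both cases $\psi=\dot\ell/\ell$, and Eq.~(\ref{C2}) is solved by
\begin{equation}
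\lambda=\ell^{-2}\left(\text{const}-2\int\ell^2J\,dt\right).
\label{lam}
\end{equation}
Eq.~(\ref{C2}) also gives $\dot\lambda=-2\lambda\psi-2J$ and $\ddot\lambda=4\lambda\psi^2+4J\psi-2\lambda\dot\psi-2\dot J$. Inserting these into Eq.~(\ref{F2}) and using $\dot u=-u(H+u)$, we find $p=-F+2\lambda u^2+4(\psi+2H)J+4\dot J$. The two Friedmann equations are thus equivalent to
\begin{align}
\rho+2F_Tn&=F-12HJ+6\lambda u^2,\label{R1}\\
(1+2F_T)\,n&=4\dot J-4uJ+8\lambda u^2.\label{R2}
\end{align}

\subsection{$f(Q,T)=\alpha Q+\frac{\beta}{6\kappa^2}T$}

For the linear model, $F=cQ+bT$ with $c=\kappa^2(\alpha+M^2/12)$ and $b=\beta/6$. We assume $c\neq0$. Eq.~(\ref{C2}) gives
\begin{equation}
\lambda=-c+\frac{C_1}{\ell^2},\qquad(\lambda+c)u^2=\frac{C}{a^4},
\label{lamlin}
\end{equation}
where $C_1$ is a constant, $C=C_1$ on the generic branch and $C=0$ on the special branch. Moreover, $F-12HJ=bT+6c(u^2-H^2)$ and $\dot J-uJ=c(\dot H+2u^2)$. Eqs.~(\ref{R1}) and (\ref{R2}) reduce to
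\begin{align}
\tilde\rho\equiv\tfrac12(1+2b)n+(1+4b)V&=-6cH^2+6Ca^{-4},\label{L1}\\
(1+2b)n&=4c\dot H+8Ca^{-4}.\label{L2}
\end{align}
These are the Friedmann equations of GR with $\kappa^2$ replaced by $-c$ and with an added dark radiation term. The term $bT$ only redefines the fluid, as it does in $f(R,T)$ gravity \cite{Fisher}. Eliminating $C$, we get
\begin{equation}
(1+2b)n-4(1+4b)V=12cH^2(1-q),
\label{L3}
\end{equation}
where $q=-1-\dot H/H^2$ is the deceleration parameter.

Given Eq.~(\ref{L1}) and $H\neq0$, Eq.~(\ref{L2}) is equivalent to $\dot{\tilde\rho}=-3H(1+2b)n$. For $p=\omega\rho$ with constant $\omega$, we have $\tilde\rho=(1+3b-b\omega)\rho$. If this coefficient is nonzero, then $\rho\propto a^{-\nu}$ and the general solution is
\begin{equation}
H^2=H_0^2\left[\Omega_w(1+z)^4+(1-\Omega_w)(1+z)^\nu\right],\qquad
\nu=\frac{6(3+\beta)(1+\omega)}{6+3\beta-\beta\omega},\qquad\Omega_w=\frac{C}{cH_0^2}.
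\label{Hlin}
\end{equation}

\subsection{$f(Q,T)=\frac{\gamma}{6H_0^2\kappa^2}QT$}

For the coupling model, $F=KQ$ with $K=F_Q=c_0+\zeta T$ and $\zeta=\gamma/6H_0^2$. We take $m^2>0$ and work on the special branch, where $F_T=x\equiv\gamma H^2/H_0^2$ and $J=KH$. Eqs.~(\ref{R1}) and (\ref{R2}) become
\begin{equation}
\rho+2xn=-6KH^2,\qquad(1+2x)n=4\dot J.
\label{Q1}
\end{equation}
For $p=\omega\rho$, the first equation gives
\begin{equation}
\rho=-\frac{6c_0H^2}{1+(1+5\omega)x},\qquad K=c_0\,\frac{1+2(1+\omega)x}{1+(1+5\omega)x}.
\end{equation}
The second then separates,
\begin{equation}
-3(1+\omega)\,d\ln a=2\,\frac{1+2(1+\omega)x}{1+2x}\,d\ln|KH|.
\end{equation}
For constant $\omega\neq-1,\frac15$, partial fractions yield
\begin{equation}
(1+z)^{3(1+\omega)}=\frac x\gamma\left[\frac{1+2x}{1+2\gamma}\right]^{\omega+\xi}\left[\frac{1+(1+5\omega)\gamma}{1+(1+5\omega)x}\right]^{\xi},\qquad\xi=\frac{2(1-3\omega)}{1-5\omega}.
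\label{Hcoup}
\end{equation}
This determines $H(z)$ on any interval around $z=0$ on which the brackets remain finite and positive and the right-hand side is monotonic in $x$. The multiplier follows from Eq.~(\ref{lam}).

\section{Energy conditions}
\label{sec4}

We apply the energy conditions to $\rho$ and $p$, the quantities evaluated in \cite{AKM}. In the variables (\ref{nV}), they are:
\begin{itemize}
\item NEC: $n\geq0$;
\item WEC: $n\geq0$ and $\rho=n/2+V\geq0$;
\item DEC: $n\geq0$ and $V\geq0$;
\item SEC: $n\geq0$ and $n\geq V$.
\end{itemize}
The DEC implies the WEC and the NEC. The expansion history of \cite{AKM} is
\begin{equation}
H^2=H_0^2\left[A(1+z)^4+B\right],\qquad A=\frac{\chi}{1+\chi},\qquad B=\frac1{1+\chi},
\label{hist}
\end{equation}
with $\chi=0.173^{+0.038}_{-0.034}$ from their joint fit. It obeys $\dot H=-2AH_0^2(1+z)^4$ and $H^2(1-q)=2BH_0^2$. Note that it is the case $\omega=-1$ of Eq.~(\ref{Hlin}), where $\chi=\Omega_w/(1-\Omega_w)$ arises as an integration constant. In this section, we allow any $\chi>0$ and let the equation of state vary. ``All redshifts'' means $-1<z<\infty$.

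\subsection{$f(Q,T)=\alpha Q+\frac{\beta}{6\kappa^2}T$}

We leave aside the degenerate values $\beta=-3$ and $\beta=-3/2$. By Eqs.~(\ref{L2}) and (\ref{L3}), all solutions with the history (\ref{hist}) are given by
\begin{equation}
n=\frac{8(C-cAH_0^2)}{1+2b}(1+z)^4,\qquad V=\frac{(1+2b)n-24cBH_0^2}{4(1+4b)}.
\label{nVlin}
\end{equation}
Suppose that $n>0$ and $V\geq0$ at all redshifts. The limit $z\to-1$ requires $c(1+4b)<0$, and the limit $z\to\infty$ requires $(1+2b)(1+4b)>0$. Conversely, these two inequalities make $V$ positive whenever $n$ is, and they make $n$ positive for $C=0$.

Thus, \emph{the linear model has a solution with the history (\ref{hist}) and $\rho+p>0$ that obeys the NEC, WEC and DEC at all redshifts if and only if}
\begin{equation}
\alpha<-\frac{M^2}{12}\ \text{ and }\ \beta>-\frac32,\qquad\text{or}\qquad\alpha>-\frac{M^2}{12}\ \text{ and }\ \beta<-3.
\label{crit1}
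\end{equation}
For $C=0$, Eq.~(\ref{nVlin}) also gives
\begin{equation}
\rho+3p=-\frac{4cBH_0^2}{1+4b}\left[\frac{9+7\beta}{3+\beta}\,\chi(1+z)^4-3\right].
\label{SEClin}
\end{equation}
The prefactor is positive in the region (\ref{crit1}), so the SEC fails exactly where the bracket is negative. For $\beta>-3/2$, we have $(9+7\beta)/(3+\beta)<7$. The SEC then fails today for every $\chi\leq3/7$.

\subsection{$f(Q,T)=\frac{\gamma}{6H_0^2\kappa^2}QT$}

We take $\gamma>0$ and $\psi=H$, as in \cite{AKM}. Then $x$ decreases from infinity to $x_\infty=\gamma B$, with $\dot x=-4H(x-x_\infty)$. Substituting $\rho=(3n-T)/4$ and $\zeta T=K-c_0$ into the first of Eqs.~(\ref{Q1}), and using $\rho+3p=(3n+T)/2$, we obtain
\begin{align}
\zeta(3+8x)\,n&=(1-4x)K-c_0,\label{Qn}\\
\zeta(3+8x)(\rho+3p)&=(3-2x)K-(3+4x)c_0.\label{Qs}
\end{align}

Suppose that the WEC holds at all redshifts. Eqs.~(\ref{Q1}) give $K\leq0$ and $\dot J\geq0$. Eq.~(\ref{Qn}) then forces $x>1/4$ and
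\begin{equation}
J\leq J_c\equiv-\frac{c_0H}{4x-1}.
\end{equation}
Hence $x_\infty\geq1/4$. Equality is impossible, since it would make $J_c\to-\infty$ in the future while $J$ is nondecreasing.

Conversely, let $x_\infty>1/4$ and put $\Delta=J_c-J$. Eq.~(\ref{Qn}) reads $\zeta H(3+8x)n=(4x-1)\Delta$, and the second of Eqs.~(\ref{Q1}) becomes linear,
\begin{equation}
\dot\Delta+\frac{3H(1+2x)(4x-1)}{2x(3+8x)}\,\Delta=\dot J_c.
\end{equation}
Its integrating factor is
\begin{equation}
E(x)=x^{-\frac1{8x_\infty}}(3+8x)^{\frac5{8(3+8x_\infty)}}(x-x_\infty)^{-s},\qquad
s=\frac38\,\frac{8x_\infty^2+2x_\infty-1}{8x_\infty^2+3x_\infty}.
\end{equation}
Since $0<s<3/8$, $E$ is integrable at $x_\infty$. The general solution is therefore
\begin{equation}
\Delta(x)=\frac1{E(x)}\left[D+\int_{x_\infty}^xE(y)\,\frac{dJ_c}{dy}\,dy\right],\qquad
\frac{dJ_c}{dx}=\frac{c_0H(4x+1)}{2x(4x-1)^2}>0,
\label{Delta}
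\end{equation}
with $D$ a constant. The NEC holds at all redshifts exactly when $D\geq0$. In that case $n>0$ and $K<0$. It follows that $T<0$ and $V=(n-T)/4>0$, so the DEC holds too.

Thus, \emph{for $\gamma>0$, the coupling model has a special-branch solution with the history (\ref{hist}) that obeys the NEC, WEC and DEC at all redshifts if and only if}
\begin{equation}
\gamma>\frac{1+\chi}{4}.
\label{crit2}
\end{equation}
These solutions are precisely those of Eq.~(\ref{Delta}) with $D\geq0$. By Eq.~(\ref{Qs}), each of them violates the SEC whenever $\gamma H^2\leq\frac32H_0^2$.

\section{Constraints from stability and Solar System data}
\label{sec5}

The conditions above concern the fluid alone and do not control the energy of the gravitational perturbations. We now compute that energy. Throughout this section, $f(Q,T)$ is arbitrary.

\subsection{Stability conditions}

We call a background \emph{stable} if the kinetic and gradient energies of all its short-wavelength modes are positive definite. A negative kinetic energy is a ghost. A negative gradient energy with positive kinetic energy gives growth at a rate proportional to the wavenumber. Backgrounds on which one of these energies degenerates are not counted as stable.

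In vacuum no matter model is needed. In cosmology we represent the fluid by a canonical scalar field, in keeping with its interpretation as quintessence in \cite{AKM}:
\begin{equation}
\mathcal L_m=X-V(\phi),\qquad X=-\tfrac12(\partial\phi)^2,\qquad T=2X-4V.
\end{equation}
For this field, $\mathcal L_m=p$ and $\Theta_{\alpha\beta}=pg_{\alpha\beta}-2T_{\alpha\beta}$ hold exactly. Every FLRW solution with $n>0$ is realized by $\dot\phi^2=n$ and $V(\phi(t))=(\rho-p)/2$, because the equation for $\phi$ then follows from the Bianchi identity.

Where $\lambda\neq0$, write $\lambda=\epsilon\kappa^2e^{2\sigma}$ with $\epsilon=\pm1$, and set $\hat g_{\mu\nu}=e^{2\sigma}g_{\mu\nu}$. Up to total derivatives,
\begin{equation}
\sqrt{-g}\,\lambda\left(R+6\nabla_\mu w^\mu-6w^2\right)
=\sqrt{-g}\,\lambda\left[R+6(\partial\sigma)^2-6(w+\partial\sigma)^2\right]
=\epsilon\kappa^2\sqrt{-\hat g}\left[\hat R-6(w+\partial\sigma)^2_{\hat g}\right],
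\end{equation}
where a subscript $\hat g$ indicates contraction with $\hat g^{\mu\nu}$. Next introduce Stueckelberg variables through $w_\mu=\mathcal A_\mu-\partial_\mu\theta_2$ and $\sigma=\theta_2-\theta_1$. The action (\ref{action}) becomes
\begin{equation}
S=\int d^4x\sqrt{-\hat g}\left[\epsilon\kappa^2\hat R-\frac14W^2_{\hat g}-6\epsilon\kappa^2(\mathcal A-\partial\theta_1)^2_{\hat g}+e^{-4\sigma}(F+X-V)\right],
\label{EF}
\end{equation}
with $Q=-6e^{2\sigma}(\mathcal A-\partial\theta_2)^2_{\hat g}$ and $X=-\frac12e^{2\sigma}(\partial\phi)^2_{\hat g}$.

This is Einstein-Maxwell theory with minimally coupled scalars. The scalar part contains no derivative of $\hat g_{\mu\nu}$ or $\mathcal A_\mu$. The two-derivative terms of the quadratic action therefore split into a graviton block, a Maxwell block and a scalar block. All mixing terms have fewer derivatives and are subleading at short wavelengths. The graviton block has the sign $\epsilon$ relative to the Maxwell block, so stability requires $\lambda>0$.

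For the scalar block, the terms in which every perturbation is differentiated are
\begin{equation}
\delta Q=12\,w\cdot\partial\delta\theta_2-6(\partial\delta\theta_2)^2,\qquad
\delta T=-2\,\partial\phi\cdot\partial\delta\phi-(\partial\delta\phi)^2,
\end{equation}
where we have returned to the metric $g_{\mu\nu}$. Expanding to second order gives
\begin{align}
\frac{\mathcal L_2}{\sqrt{-g}}={}&-6\lambda(\partial\delta\theta_1)^2-6F_Q(\partial\delta\theta_2)^2-\tfrac12(1+2F_T)(\partial\delta\phi)^2\nonumber\\
&+72F_{QQ}(w\cdot\partial\delta\theta_2)^2-24F_{QT}(w\cdot\partial\delta\theta_2)(\partial\phi\cdot\partial\delta\phi)+2F_{TT}(\partial\phi\cdot\partial\delta\phi)^2.
\label{quad}
\end{align}
In vacuum the terms in $\phi$ are absent. Along a spatial direction orthogonal to $w_\mu$, the gradient energy of $\delta\theta_2$ has the coefficient $6F_Q$. Hence \emph{every stable background satisfies}
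\begin{equation}
\lambda>0,\qquad F_Q>0.
\label{stab}
\end{equation}

On an FLRW background, Eq.~(\ref{quad}) equals $\frac12\mathcal K_{IJ}\dot\delta^I\dot\delta^J-\frac1{2a^2}\mathcal G_{IJ}\partial_i\delta^I\partial_i\delta^J$, where $\delta^I=(\delta\theta_1,\delta\theta_2,\delta\phi)$ and
\begin{equation}
\mathcal K=\begin{pmatrix}12\lambda&0&0\\0&12(F_Q+2QF_{QQ})&-24F_{QT}\psi\dot\phi\\0&-24F_{QT}\psi\dot\phi&1+2F_T+4nF_{TT}\end{pmatrix},\qquad
\mathcal G={\rm diag}\left(12\lambda,\,12F_Q,\,1+2F_T\right).
\label{KG}
\end{equation}
Stability means that both matrices are positive definite.

One can check that the constraints leave these matrices unchanged. Where the Hubble rate of $\hat g_{\mu\nu}$ is nonzero, choose flat slices and $\partial_i\mathcal A_i=0$. The scalar shift then enters linearly, and its equation expresses the lapse perturbation through the undifferentiated $\delta^I$. At wavenumber $k$, the field $\delta\mathcal A_0$ is algebraic, with a quadratic coefficient of order $k^2$ and a source independent of $k$. Eliminating it changes $\mathcal K$ only at order $k^{-2}$.

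The sign of $F_Q$ also matters at momenta below $|m_{\rm eff}|$, which may be of Planck size. If $m_{\rm eff}^2$ is large and negative, the transverse vector modes grow at the rate $|m_{\rm eff}|$. If it is large and positive, $W^2$ is negligible and $\delta w_i$ is auxiliary. Eliminating it from $-6\lambda(\delta w_i+\partial_i\delta\sigma)^2-6F_Q\delta w_i^2$ leaves $-6\lambda F_Q(\partial_i\delta\sigma)^2/(\lambda+F_Q)$. This still has the wrong sign when $\lambda>0>F_Q$.

\subsection{Light propagation}

Consider an isolated, static, spherical perfect-fluid star with a regular center and a weak, asymptotically flat field,
\begin{equation}
ds^2=-(1+2\Psi)dt^2+(1-2\Phi)\,\delta_{ij}dx^idx^j,\qquad w_\mu dx^\mu=w_t(r)\,dt+w_r(r)\,dr.
\end{equation}
As usual, the cosmological expansion is neglected on this scale. We work to first order in $\Phi$, $\Psi$, $rw_\mu$ and $\delta\lambda/\lambda$, where $\delta\lambda$ is the departure of $\lambda$ from its nonzero asymptotic value. We do \emph{not} expand $F$, so $F_Q$ may vary with $r$ by any amount.

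By staticity and spherical symmetry, $\nabla^\beta W_{r\beta}=0$. The radial component of Eq.~(\ref{proca}) is then exactly
\begin{equation}
\lambda'=-2(\lambda+F_Q)w_r,
\label{S1}
\end{equation}
where a prime denotes $d/dr$. In the trace-free (TF) spatial part of Eq.~(\ref{metric}), the matter terms vanish by isotropy, and Eq.~(\ref{S1}) removes $F_Q$:
\begin{equation}
\left[\lambda R_{ij}-\nabla_i\nabla_j\lambda-3w_{(i}\nabla_{j)}\lambda-\tfrac12W_{i\rho}W_j{}^\rho\right]^{\rm TF}=0.
\label{TF}
\end{equation}
Neither this equation nor Eq.~(\ref{flat}) contains $f$, so both can be linearized whatever $f$ is. At first order, $R_{ij}^{\rm TF}=[\partial_i\partial_j(\Phi-\Psi)]^{\rm TF}$ and $R=2\nabla^2(2\Phi-\Psi)$.

With $Y=\Phi-\Psi-\delta\lambda/\lambda$, Eq.~(\ref{TF}) becomes $Y''-Y'/r=0$. Thus $Y'\propto r$, and asymptotic flatness sets $Y'=0$. Eq.~(\ref{flat}) becomes $[r^2(2\Phi'-\Psi'+3w_r)]'=0$, and regularity at the center removes the integration constant. Therefore
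\begin{equation}
\Phi'-\Psi'=\frac{\lambda'}{\lambda},\qquad3w_r=\Psi'-2\Phi'.
\end{equation}
Substitution into Eq.~(\ref{S1}) gives $3\lambda(\Phi'-\Psi')=2(\lambda+F_Q)(2\Phi'-\Psi')$, that is,
\begin{equation}
\gamma_{\rm P}(r)\equiv\frac{\Phi'}{\Psi'}=\frac{2F_Q-\lambda}{4F_Q+\lambda}.
\label{slip}
\end{equation}
When it is constant, $\gamma_{\rm P}$ is the usual post-Newtonian parameter. Wherever the exterior is stable, Eq.~(\ref{stab}) yields
\begin{equation}
-1<\gamma_{\rm P}(r)<\frac12.
\label{bound}
\end{equation}

A light ray with impact parameter $r_0$ is bent by the angle $\int(1+\gamma_{\rm P})\Psi'\,(r_0/r)\,dl$, where $\Psi'>0$ is the gravitational acceleration measured by planetary orbits. GR has $\gamma_{\rm P}=1$. Thus, \emph{for every $f(Q,T)$ and every $m$, a stable exterior bends light by less than three quarters of the GR value}.

At the solar limb this bound is about $1.31''$, against the observed $1.75''$ \cite{Will}. More precisely, the Cassini experiment gives $\gamma_{\rm P}-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini}. For constant $\gamma_{\rm P}$, Eq.~(\ref{slip}) converts this into
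\begin{equation}
\frac{F_Q}{\lambda}=\frac{1+\gamma_{\rm P}}{2(1-2\gamma_{\rm P})}=-1+(3.2\pm3.5)\times10^{-5}.
\label{cassini}
\end{equation}
The data therefore require $\lambda$ and $F_Q$ to have opposite signs, so either the graviton or the scalar $\theta_2$ carries negative energy. Nonlinear terms in $f$ cannot screen the effect, because Eq.~(\ref{bound}) holds at each radius with the local value of $F_Q$.

\section{Results and Discussion}
\label{sec6}

Eq.~(\ref{KG}) also restricts the cosmological solutions, independently of the Solar System. For $n>0$, we find the following.
\begin{itemize}
\item \textbf{Constant multiplier}: If $\dot\lambda=0$ and $\psi\neq0$, Eq.~(\ref{C2}) gives $\lambda=-F_Q$. This contradicts Eq.~(\ref{stab}) for every $f$.

\item \textbf{Separable functions}: If $F_{QT}\equiv0$, then on the special branch Eq.~(\ref{R2}) reads
\begin{equation}
(1+2F_T)(\rho+p)=4(F_Q+2QF_{QQ})\dot H.
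\label{sep}
\end{equation}
Stability requires both coefficients to be positive, so it is impossible when $\dot H\leq0$. This covers the linear model, the logarithmic model of \cite{Bhagat}, and the exponential model of \cite{Weyl1} that was proposed for future study in \cite{AKM}.

\item \textbf{Finite lifetime}: For any $f$, let a special-branch solution be stable and expanding at time $t_1$, so that $J(t_1)>0$. While it remains stable, Eq.~(\ref{R2}) gives $\dot J>0$, and hence $H=J/F_Q>0$. Eq.~(\ref{C2}) then gives $\dot\lambda<-2J(t_1)$. The stable phase therefore lasts less than $\lambda/(2F_QH)$, evaluated at $t_1$.

\item \textbf{Eternal acceleration}: On either branch, Eq.~(\ref{C1}) can be written as $d(a\psi)/dt=\ddot a+au^2$. If $\dot a\to\infty$ as $t\to\infty$, then $\psi\geq H/2$ after some time $t_1$. Stability at all later times and Eq.~(\ref{C2}) imply that $\lambda$ decreases and that $\int_{t_1}^\infty(\lambda+F_Q)H\,dt\leq\lambda(t_1)$. Since $\int H\,dt$ diverges, $\lambda\to0$ and $\liminf F_Q=0$. Such a solution can remain stable only if its effective Planck mass tends to zero.
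\end{itemize}

We now return to the two models. The outcome is collected in Tab.~\ref{tab}.

\subsection{$f(Q,T)=\alpha Q+\frac{\beta}{6\kappa^2}T$}

The values $\alpha=-1.07$, $\beta=0.5$ and $M=0.95$ used in \cite{AKM} lie in the region (\ref{crit1}). On the special branch with $\lambda=\kappa^2$ today, the exact multiplier is $\lambda\simeq\kappa^2[0.9948+0.0052(1+z)^2]$. For $\chi=0.173$, Eq.~(\ref{SEClin}) shows that the SEC fails for $z\lesssim0.48$. The reported pattern of energy conditions thus survives the Proca equation.

In this model, however, $\mathcal K=\mathcal G$, and stability is equivalent to $\lambda>0$, $c>0$ and $\beta>-3$. The whole region (\ref{crit1}) is therefore unstable.

The pattern can still occur stably for a limited time. Suppose that a stable solution has $q<0$ and $V>n>0$ at some instant. If $b\geq-3/14$, the left-hand side of Eq.~(\ref{L3}) is less than $-(3+14b)n\leq0$, while the right-hand side is positive. Hence
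\begin{equation}
\alpha>-\frac{M^2}{12},\qquad-3<\beta<-\frac97.
\label{window}
\end{equation}

These bounds are sharp. To see this, take the history (\ref{hist}) on the generic branch with $C>cAH_0^2$, so that $n>0$, and fix any $a_*>1$. Conformal time converges at $a=0$, so we may choose $\eta_0$ such that $\tau>a_*\sqrt{c/C}$ throughout. Eq.~(\ref{lamlin}) then gives $\lambda>0$ for $0<a\leq a_*$. Eq.~(\ref{nVlin}) gives
\begin{equation}
4(1+4b)(V-n)=-(3+14b)n-24cBH_0^2.
\end{equation}
For $-3/2<\beta<-9/7$, a large enough $C$ makes $V>n$ on the whole interval $0<a\leq a_*$. For $-3<\beta<-3/2$, taking $C$ close to $cAH_0^2$ makes $V>n$ below any prescribed redshift. These solutions are stable for $a\leq a_*$ and have exactly the fitted expansion history. They are nevertheless excluded by Eq.~(\ref{bound}).

The linear model also provides an independent check of Eq.~(\ref{slip}). Here $w_\mu=-\frac12\partial_\mu\ln|\lambda+c|$ solves Eq.~(\ref{proca}) exactly. The gravitational Lagrangian becomes $\lambda R-\omega_{\rm BD}(\partial\lambda)^2/\lambda$, with $\omega_{\rm BD}=-3\lambda/[2(\lambda+c)]$. The standard result for a massless scalar-tensor theory, $\gamma_{\rm P}=(1+\omega_{\rm BD})/(2+\omega_{\rm BD})$ \cite{Will}, gives $(2c-\lambda)/(4c+\lambda)$, as expected.

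\subsection{$f(Q,T)=\frac{\gamma}{6H_0^2\kappa^2}QT$}

For $\chi=0.173$, the threshold (\ref{crit2}) is $\gamma\simeq0.293$. The range $0.315\leq\gamma\leq0.340$ examined in \cite{AKM} lies above it, so exact solutions with the reported pattern exist. For $\gamma=0.315$, all of them violate the SEC at least up to $z=1.26$. All of them also have $F_Q=K<0$, and are unstable at every redshift.

This instability does not depend on the expansion history or on the sign of $\gamma$. The first of Eqs.~(\ref{Q1}) can be rearranged as
\begin{equation}
p=(1+2F_T)(\rho+p)+6F_QH^2.
\end{equation}
If $\rho+p>0$ and $\rho+3p<0$, then $p<0$, so $\mathcal G$ has a negative entry. On the special branch, the reported pattern of energy conditions itself implies an instability.

Outside a star, $F_Q=m^2/12>0$ in this model. For $\lambda=\kappa^2$ and $M=0.95$, Eq.~(\ref{slip}) gives $\gamma_{\rm P}\simeq-0.65$. Agreement with Eq.~(\ref{cassini}) requires $\lambda<0$, which makes the graviton a ghost. We note that the central values of $\lambda_0$ fitted in \cite{Bhagat} are also negative, for both of the models considered there.

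\begin{table}[h]
\begin{tabular}{llll}
\hline\hline
Model & Parameters & NEC, WEC, DEC & Obstruction\\
\hline
Linear & $c<0$, $\beta>-3/2$ & all redshifts & ghost in $\theta_2$\\
Linear & $c>0$, $\beta<-3$ & all redshifts & ghost in $\phi$\\
Linear, $\psi\neq H$, $\lambda>0$\quad & $c>0$, $-3<\beta<-9/7$, $\beta\neq-3/2$\quad & limited range & $\gamma_{\rm P}<1/2$\\
Coupling, $\psi=H$ & $\gamma>(1+\chi)/4$ & all redshifts & ghost in $\theta_2$\\
\hline\hline
\end{tabular}
\caption{Exact solutions with the expansion history (\ref{hist}), where $c=\kappa^2(\alpha+M^2/12)$.}
\label{tab}
\end{table}

\section{Conclusion}
\label{sec7}

The viability of Weyl-type $f(Q,T)$ gravity has mostly been judged by its expansion history and its energy conditions. In this paper, we have treated both with the complete field equations. For a constant equation of state, the linear model is solved in general by Eq.~(\ref{Hlin}), and the special branch of the coupling model by Eq.~(\ref{Hcoup}). The findings of \cite{AKM} on the energy conditions extend to exact solutions, and Eqs.~(\ref{crit1}) and (\ref{crit2}) give their precise range of validity.

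These tests do not establish viability. Every solution covered by those two criteria contains a ghost. For arbitrary $f(Q,T)$, stability requires $\lambda$ and $F_Q$ to be positive, while light propagation near the Sun requires $F_Q\simeq-\lambda$. The conflict arises from the curvature constraint, which ties the Weyl vector to the metric potentials in the same way for every $f$. Removing it calls for a change in the structure of the action (\ref{action}).

Our results have the following limits. We have not integrated the generic branch of the coupling model or classified its energy conditions for $\gamma<0$. The cosmological stability statements use a canonical scalar field for the fluid. The Solar System result needs stability only in vacuum and does not depend on that choice. It does assume a regular, static, spherical weak field, and the comparison with data assumes that light and planets follow geodesics of $g_{\mu\nu}$.

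\textbf{Data availability} No data were generated or refitted. The observational values are quoted from the cited works.

\end{document}
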